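\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\Po}{\mathbf{Po}}
\newcommand{\Bin}{\mathbf{Bin}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}

\title{A short proof that the stripping process can be slow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parallel $k$-stripping process finds the $k$-core of a hypergraph by deleting, in each round, every vertex of degree below $k$. Gao and Molloy proved that on a random $r$-uniform hypergraph whose density exceeds the $k$-core threshold by $n^{-\delta}$, where $0<\delta<1/2$, it runs for $\Theta(n^{\delta/2}\log n)$ rounds, and that it runs for $\Omega(n^{\delta/2})$ rounds at every density within $n^{-\delta}$ of the threshold. We give a short, self-contained proof, using one concentration estimate and one supermartingale. The same construction gives a short proof of their second theorem, that the maximum depth of a vertex outside the core is $n^{\Theta(\delta)}$ in the first of these cases.
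\end{abstract}

\section{Introduction}

The $k$-core of a hypergraph is what is left after vertices of degree below $k$ have been deleted, together with their edges, for as long as any exist. Let $\HH_r(n,m)$ be chosen uniformly among the $r$-uniform hypergraphs with vertex set $[n]$ and $m$ edges. Throughout, $r,k\ge2$ are fixed and $(r,k)\ne(2,2)$. Pittel, Spencer and Wormald~\cite{psw} for graphs, and Molloy~\cite{molloy} and Kim~\cite{kim} for hypergraphs, showed that a $k$-core appears in $\HH_r(n,cn)$ as $c$ passes
\begin{equation}\label{threshold}
c_{r,k}=\inf_{\mu>0}\frac{\mu}{r\,\pr(\Po(\mu)\ge k-1)^{r-1}},
\end{equation}
where $\Po(\mu)$ is a Poisson variable with mean $\mu$.

If all vertices of small degree are deleted at once, round after round, then the number of rounds is called the stripping number. For constant $c\ne c_{r,k}$ it is $O(\log n)$, by a result of Achlioptas and Molloy~\cite{am}. Jiang, Mitzenmacher and Thaler~\cite{jmt} showed that this is tight above the threshold. Below the threshold they found the order to be $\log\log n$ (see also~\cite{gaoshort}), with an additive term of order $(c_{r,k}-c)^{-1/2}$. The same slowing down is described in the physics literature~\cite{baxter}. Gao and Molloy~\cite{gm} treated the case $c\to c_{r,k}$, in which the stripping number can be a power of $n$. Building on their lemmas, Gao~\cite{gao2} added upper bounds below the threshold and inside the critical window. Our purpose is to give a short proof of the results of~\cite{gm}.

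Informally, the process is slow for the following reason. Let $c=c_{r,k}+\xi$ and delete the edges one at a time. The total degree of the deletable vertices follows a curve which is nearly a parabola. This curve dips just below zero, crossing it with slope of order $\sqrt\xi$, and the process stops at the crossing. The length of a round is proportional to the height of the curve. So, near the end, it takes about $\xi^{-1/2}$ rounds to halve that height, and it must be halved about $\log n$ times.

Gao and Molloy also studied the depth of a vertex $v$ outside the core, which counts the deletions needed to remove $v$ when we may choose their order. They showed that the maximum depth is at most a fixed power of $1/\xi$ when $\xi=n^{-\delta}$. We reprove this too.

\section{Main results}

\begin{definition}
Given a hypergraph $H$, let $S_i$ be the set of vertices of degree below $k$ once $S_1,\dots,S_{i-1}$ and all edges meeting them have been deleted. The deletion of $S_i$ is \emph{round $i$} of the \emph{parallel $k$-stripping process}. The \emph{stripping number} $s=s(H)$ is the number of non-empty sets $S_i$.
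\end{definition}

We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$'', take $n$ to be large, and treat $cn$ as an integer. By $X=\Theta(Y)$ or $X=\Theta(1)Y$ we mean that $X$ is $Y$ times a factor lying between two positive constants; $Y$ may be zero or negative. Implicit constants depend only on $r$ and $k$, except that the lower bound in Theorem~\ref{main}(a) also depends on $\delta$.

\begin{theorem}[Gao and Molloy~\cite{gm}]\label{main}
Fix $0<\delta<1/2$, and let $\xi=\xi(n)\to0$ with $\xi\ge n^{-\delta}$.
\begin{enumerate}
\item[(a)] If $c=c_{r,k}+\xi$, then a.a.s.\ $s(\HH_r(n,cn))=\Theta(\xi^{-1/2}\log n)$.
\item[(b)] If $|c-c_{r,k}|\le\xi$, then a.a.s.\ $s(\HH_r(n,cn))=\Omega(\xi^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{stripping sequence} is a list of distinct vertices, each of which has degree below $k$ once the earlier ones and their edges have been deleted. The \emph{depth} of a vertex $v$ outside the $k$-core is the least length of a stripping sequence ending in $v$.
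\end{definition}

\begin{theorem}[Gao and Molloy~\cite{gm}]\label{depth}
There is a constant $\kappa=\kappa(r,k)$ such that, under the hypotheses of Theorem~\ref{main}(a), the maximum depth in $\HH_r(n,cn)$ a.a.s.\ lies between $\xi^{-1/2}$ and $\xi^{-\kappa}\log^2n$.
\end{theorem}

\noindent{\bf Remark.} Taking $\xi=n^{-\delta}$ gives the two theorems as stated in~\cite{gm}; the maximum depth is then between $n^{\delta/2}$ and $n^{(\kappa+1)\delta}$. General $\xi$ covers the extensions noted there. For an application to XORSAT, that paper also bounds a larger set of vertices containing a stripping sequence for $v$. We do not consider that set.
\smallskip

The proof in~\cite{gm} tracks the average degree of the vertices of degree at least $k$, and derives two-sided estimates for the ratios $|S_{i+1}|/|S_i|$. It relies on Kim's theorem on the size of the core, on truncated multinomial distributions and, for part (b), on a coupling of two densities. The depth bound there needs a Talagrand-type inequality and the solution of a second-order recurrence. We use none of these. The first saving is that one estimate with additive error $O(\sqrt n\log n)$ is enough for Theorem~\ref{main}. The second is that every vertex can be left unaware of its points other than its $k$ lowest, in a sense made precise in Section~\ref{sec:exposure}. This reduces the depth to the growth of an urn.

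Several ideas are borrowed. The construction in Section~\ref{sec:model} is Kim's cut-off line algorithm~\cite{kim}, which is equivalent to the death process of Janson and Luczak~\cite{jl}. Lemma~\ref{key} is a quantitative form of their estimates, and the monotonicity argument in Section~\ref{sec:function} is also in~\cite{jl}. From~\cite{gm} we keep the edge-by-edge version of the parallel process, the use of a drift of order $\sqrt\xi$ for the upper bound, the comparison of steps with light points for the lower bound, and the plan of exploring backwards through unexposed randomness to bound the depth. Generations of bootstrap percolation were counted through a one-at-a-time process by Janson, {\L}uczak, Turova and Vallier~\cite{jltv}.

Section~\ref{sec:function} sets up the deterministic curve. Theorem~\ref{main} is proved in Section~\ref{sec:strip} and Theorem~\ref{depth} in Section~\ref{sec:depth}. The concentration estimate is proved in Section~\ref{sec:key}.

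\section{The threshold function}\label{sec:function}

From now on $|c-c_{r,k}|\le\xi$, with $\xi$ as in Theorem~\ref{main}. Put
\[
m=cn,\qquad \la=rc,\qquad \eps=n^{-1/2}\log n,
\]
and note that $\eps\log n=o(\xi)$. Let $f_j(\mu)=\pr(\Po(\mu)\ge j)$ and
\[
h(\mu)=\frac{\mu}{f_{k-1}(\mu)^{r-1}},\qquad
\theta(\mu)=(r-1)(k-1)\,\frac{f_{k-1}(\mu)-f_k(\mu)}{f_{k-1}(\mu)}.
\]
Since $\mu f_{k-1}'(\mu)=(k-1)(f_{k-1}(\mu)-f_k(\mu))$, we have
\begin{equation}\label{theta}
\frac{\mu h'(\mu)}{h(\mu)}=1-\theta(\mu),\qquad\text{and also}\qquad
\frac{(r-1)(k-1)}{\theta(\mu)}=\sum_{j\ge0}\frac{(k-1)!\,\mu^j}{(k-1+j)!}.
\end{equation}
The series shows that $\theta'<0$, and that $\theta$ falls from $(r-1)(k-1)>1$ to $0$. So $h$ has a unique minimiser $\mu^*$, given by $\theta(\mu^*)=1$. By~\eqref{threshold}, $rc_{r,k}=h(\mu^*)>\mu^*$.

For real $t\in[0,m]$ let
\[
\mu_t=\la(1-t/m)^{(r-1)/r},
\]
and define $t^*$ by $\mu_{t^*}=\mu^*$. As $\mu^*/\la$ tends to a constant in $(0,1)$, both $t^*$ and $m-t^*$ are $\Theta(n)$. For $0\le t\le t^*$ put
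\[
u_t=(t^*-t)/n,\qquad z_t=h(\mu_t)-\la,\qquad\text{so that}\quad z_{t^*}=-r(c-c_{r,k}).
\]
The next lemma, proved in the Appendix, says that $z_t$ is essentially a parabola.

\begin{lemma}\label{calc}
Uniformly over $0\le t\le t'\le t^*$:
\begin{enumerate}
\item[(a)] $1-\theta(\mu_t)=\Theta(u_t)$;
\item[(b)] $z_t-z_{t'}=\Theta(u_t^2-u_{t'}^2)$;
\item[(c)] $r(m-t)-n\mu_tf_{k-1}(\mu_t)=\Theta(1)\,nz_t$.
\end{enumerate}
\end{lemma}

\section{Bounding the stripping number}\label{sec:strip}

We generate the hypergraph while stripping it, one edge per step. Lemma~\ref{key} then gives the total degree of the deletable vertices to within $O(\eps n)$, and both lower bounds follow deterministically. This error is too large for us to follow the last rounds. It is, however, small enough to determine the drift, and that gives the upper bound.

\subsection{The allocation-partition model with a cut-off line}\label{sec:model}

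As in~\cite{cw,gm}, take $rm$ numbered \emph{points} and allocate each to an independent uniform vertex of $[n]$. Independently, partition the points uniformly into $m$ \emph{edges} of size $r$. The degree of a vertex is its number of points. No edge repeats a vertex and no two edges coincide with probability
\[
\prod_{j=0}^{m-1}\frac{r!\left(\binom nr-j\right)}{n^r}=(1-O(1/n))^m=\Omega(1),
\]
and conditional on this we obtain $\HH_r(n,m)$. So it suffices to prove both theorems in this model.

Give each point an independent uniform \emph{height} in $[0,\la]$. We use the heights to build the partition. Call a vertex \emph{light} if fewer than $k$ of its points remain, and \emph{heavy} otherwise. A remaining point is light or heavy according to its vertex.

\begin{tabbing}
{\bf LINE-STRIP}\\
For \=$i=1,2,\dots$, carry out round $i$:\\
\>Let $S_i$ be the set of light vertices outside $S_1\cup\dots\cup S_{i-1}$. Halt if it is empty.\\
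\>Whi\=le some point of $S_i$ remains, carry out a \emph{step}:\\
\>\>Remove the such point with the smallest number, called the \emph{source}.\\
\>\>Remove the highest remaining point, $r-1$ times; these are the \emph{partners}.\\
\>\>Make these $r$ points an edge.
\end{tabbing}

Let $\tau$ be the total number of steps. To complete the partition we perform $m-\tau$ further steps, each with the smallest-numbered remaining point as its source. The sets $S_i$ are exactly those of the parallel process on the resulting hypergraph. Every round except possibly round $s$ contains a step.

\emph{Time $t$} is the moment after $t$ steps. The \emph{line} starts at height $\la$ and drops to the height of each partner as it is removed. Let $x_t$ be its height at time $t$. Let $\FF_t$ record the whole allocation, together with the numbers and heights of the partners removed by time $t$.

\begin{observation}\label{obs}
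\begin{enumerate}
\item[(a)] Given the allocation and the numbers and heights of the partners removed so far, the remaining points have independent uniform heights below the line. Hence each partner is a uniform remaining point, and the partition is uniform and independent of the allocation.
\item[(b)] At time $t\le\tau$, a vertex is heavy if and only if at least $k$ of its original points lie below $x_t$. In that case these are exactly its remaining points.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) follows by induction. Each source is determined by the information we condition on. Given the index and value of the largest of several independent uniform variables, the others are independent and uniform below it.

For (b), every remaining point is below the line, and every removed point below the line was a source. This settles the claim for a vertex that has supplied no source. Any other vertex was light, with fewer than $k$ points below the line, just before it supplied its first source. Both properties persist.
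\end{proof}

At time $t$, let $L_t$ and $D_t$ be the numbers of light and heavy points, so that $L_t+D_t=r(m-t)$. Let $K_t$ be the number of points in vertices with exactly $k$ remaining points. Note that $L_t>0$ for $t<\tau$, and $L_\tau=0$.

\begin{lemma}\label{key}
A.a.s., for all integers $0\le t\le\min\{\tau,t^*\}$,
\[
D_t=n\mu_tf_{k-1}(\mu_t)+O(\eps n),\qquad
K_t=n\mu_t\bigl(f_{k-1}(\mu_t)-f_k(\mu_t)\bigr)+O(\eps n).
\]
\end{lemma}

The proof is in Section~\ref{sec:key}. Let $\EE$ be the event in the lemma. On $\EE$, Lemma~\ref{calc}(c) gives
\begin{equation}\label{L}
L_t/n=\Theta(1)\,z_t+O(\eps)\qquad\text{for all integers }0\le t\le\min\{\tau,t^*\}.
\end{equation}

\subsection{Theorem~\ref{main}: proof of the lower bounds}

\begin{lemma}\label{window}
Suppose that $\EE$ holds, that $\sqrt{\eps\xi}\le\eta\le r\xi$, and that $\eta\ge z_{t^*}$. Then $\Omega(\xi^{-1/2})$ rounds end at times $t\le t^*$ with $\eta\le z_t<2\eta$.
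\end{lemma}

\begin{proof}
By Lemma~\ref{calc}(b), $z_t$ decreases from $z_0=\Theta(1)$ to $z_{t^*}$. So there are reals $a<b\le t^*$ with $z_a=2\eta$ and $z_b=\eta$. The same lemma gives $u_a^2=\Theta(z_a-z_{t^*})=O(\xi)$, and then
\[
\eta=\Theta(u_a^2-u_b^2)=O\bigl(\sqrt\xi\,(b-a)/n\bigr).
\]
Thus $b-a=\Omega(\eta n\xi^{-1/2})$.

Since $\eps=o(\eta)$, equation~\eqref{L} shows that $L_t>0$ for all $t\le\min\{\tau,b\}$, and so $\tau>b$. It also shows that $L_t=O(\eta n)$ for $a\le t\le b$. The round containing step $t+1$ ends by time $t+L_t$, because all of its later sources are already light at time $t$. So a round ends at least once every $O(\eta n)$ steps between times $a$ and $b$.
\end{proof}

Taking $\eta=r\xi$ proves Theorem~\ref{main}(b). In part (a) we have $z_{t^*}<0$, so we may take $\eta=2^{-j}\xi$ for every integer $0\le j\le\frac12\log_2(\xi/\eps)$. This gives $\Omega(\log n)$ disjoint intervals of time, since $\xi/\eps\ge n^{1/2-\delta}/\log n$. Hence $s=\Omega(\xi^{-1/2}\log n)$.\qed

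\subsection{Theorem~\ref{main}(a): proof of the upper bound}

Now $z_{t^*}=-r\xi$. On $\EE$ we must have $\tau<\lfloor t^*\rfloor$, as otherwise~\eqref{L} would make $L_{\lfloor t^*\rfloor}$ negative. Putting $t=\tau$ in~\eqref{L} and using $u_\tau^2=\Theta(z_\tau-z_{t^*})$, we find that on $\EE$
\begin{equation}\label{end}
z_\tau=O(\eps),\qquad u_\tau=\Theta(\sqrt\xi).
\end{equation}

For $t<\tau$, let $\beta_t$ be the expected number of points that turn light in step $t+1$, given $\FF_t$. A partner turns $k-1$ points light if its vertex has exactly $k$ remaining points, and none otherwise. Each partner is uniform among at least $D_t-r$ points. At most $K_t+rk$ of these lie in such vertices, since a removal raises that count by at most $k$. So on $\EE$, for all $t<\tau$,
\[
\beta_t\le(r-1)(k-1)\frac{K_t+rk}{D_t-r}=\theta(\mu_t)+O(\eps)\le\rho:=1-\gamma\sqrt\xi
\]
for a constant $\gamma>0$. The last inequality uses Lemma~\ref{calc}(a) and $u_t\ge u_\tau=\Theta(\sqrt\xi)$. Let $\sigma$ be the first time $t$ at which $t=\tau$ or $\beta_t>\rho$. This is a stopping time, and $\sigma=\tau$ on $\EE$.

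Give each light point of a vertex in $S_i$ the weight $\rho^{-i}$, and let $\Phi_t$ be the total weight of the light points at time $t$. A step in round $i$ removes a source of weight $\rho^{-i}$. The points that it turns light belong to $S_{i+1}$, so before time $\sigma$ their expected weight is at most $\rho\cdot\rho^{-i-1}=\rho^{-i}$. Hence $\Phi_{\min\{t,\sigma\}}$ is a non-negative supermartingale, and $\Phi_0=O(n)$. By the maximal inequality, it reaches $n^2$ with probability $O(1/n)$.

So a.a.s.\ $\Phi_t<n^2$ for all $t\le\tau$. If $s\ge2$ then round $s-1$ has a source, whose weight is $\rho^{-(s-1)}$. Therefore a.a.s.\ $\rho^{-(s-1)}<n^2$, and $s\le1+2\gamma^{-1}\xi^{-1/2}\log n$.\qed

\section{Bounding the maximum depth: proof of Theorem~\ref{depth}}\label{sec:depth}

By induction, the $j$th vertex of any stripping sequence lies in $S_1\cup\dots\cup S_j$. So the vertices of $S_s$ have depth at least $s$, and Theorem~\ref{main}(a) gives the lower bound.

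For the upper bound, we trace the deletion of a vertex back to round~$1$ along a single path. Vertices on this path may have lost further points, and each such point calls for another path. We will see that these extra paths arrive as in an urn process. In this section only the first $\tau$ steps are considered.

\subsection{Exposing all but the surplus points}\label{sec:exposure}

The \emph{pivot} of a vertex with at least $k$ points is its $k$th lowest point. Its points above the pivot are \emph{surplus}. Let $\GG$ record all the heights, the set of surplus points, and the vertex of every point that is not surplus.

\begin{lemma}\label{expose}
The sources, the partners and the sets $S_i$ are determined by $\GG$. Given $\GG$, the surplus points choose their vertices independently, each uniformly among the vertices whose pivot is lower than it.
\end{lemma}

\begin{proof}
A heavy vertex loses its points from the top down, as partners, and turns light when its pivot is removed. So surplus points are never light, and LINE-STRIP can be run without knowing their vertices. An allocation of the surplus points is consistent with $\GG$ if and only if each goes to a vertex whose pivot is lower than it, and all such allocations are equally likely.
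\end{proof}

\subsection{Building a stripping sequence}

For a partner $p$ removed in round $i$, let $\pi(p)\in S_i$ be the vertex of the source in the same step. If $w\in S_{i+1}$ with $i\ge1$, then the pivot $p$ of $w$ is removed in round $i$, and we put $\pi(w)=\pi(p)$. For $w\in S_i$, the \emph{trail}
\[
P(w)=\{w,\pi(w),\dots,\pi^{i-1}(w)\}
\]
has one vertex in each of $S_i,\dots,S_1$. All trails are determined by $\GG$.

Let $p_1,\dots,p_q$ be the surplus points removed by time $\tau$, listed in \emph{reverse} order of removal, and let $i_j$ be the round in which $p_j$ is removed. Given a vertex $v$ outside the core, put $R_0=P(v)$ and
\[
R_j=\begin{cases}
R_{j-1}\cup P(\pi(p_j))&\text{if the vertex of $p_j$ is in $R_{j-1}$,}\\
R_{j-1}&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{cert}
The depth of $v$ is at most $|R_q|$.
\end{lemma}

\begin{proof}
We show that $R_q$, listed by increasing round, is a stripping sequence. Vertices of $S_1$ cause no difficulty, so let $w\in R_q\cap S_{i+1}$ with $i\ge1$. It suffices to show that the edges through the pivot and the surplus points of $w$ all meet $R_q\cap(S_1\cup\dots\cup S_i)$.

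The edge through the pivot contains $\pi(w)\in S_i$, and $\pi(w)\in R_q$ because $R_q$ is a union of trails. A surplus point of $w$ is some $p_j$ with $i_j\le i$. Let $l$ be least with $w\in R_l$. If $l\ge1$ then $w\in P(\pi(p_l))$, so $i_l\ge i+1>i_j$ and hence $l<j$. Thus $w\in R_{j-1}$ in every case. It follows that $R_j$ contains $\pi(p_j)\in S_{i_j}$, which lies on the edge through $p_j$.
\end{proof}

\subsection{Bounding its length}

Let $N$ be the number of vertices in the core and let $M=\exp(2\sum_j i_j/N)$. Both are determined by $\GG$.

\begin{lemma}\label{sum}
A.a.s.\ $N=\Omega(n)$ and $M\le\xi^{-O(1)}$.
\end{lemma}

\begin{proof}
Assume $\EE$ and $s=O(\xi^{-1/2}\log n)$. Then $N\ge K_\tau/k=\Omega(n)$. Let $t_i$ be the number of steps before round $i$, with $t_{s+1}=\tau$. Each step has $r-1$ partners, so $\sum_ji_j\le(r-1)\sum_{i=1}^s(\tau-t_i)$.

For $t\le\tau$, Lemma~\ref{calc}(b), \eqref{L} and~\eqref{end} give
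\[
u_t(\tau-t)\le n(u_t^2-u_\tau^2)=O\bigl(n(z_t-z_\tau)\bigr)=O(L_t+\eps n).
\]
All points that are light at time $t_i$ are removed in round $i$, so $L_{t_i}\le r(t_{i+1}-t_i)$. Since $u_t$ is decreasing,
\[
\sum_{i=1}^s(\tau-t_i)
=O\Bigl(\sum_{i=1}^s\frac{t_{i+1}-t_i+\eps n}{u_{t_i}}\Bigr)
=O\Bigl(\int_0^\tau\frac{dt}{u_t}+\frac{s\eps n}{u_\tau}\Bigr).
\]
By~\eqref{end}, the integral is $n\log(u_0/u_\tau)=O(n\log(1/\xi))$, and the last term is $O(n\eps\log n/\xi)=o(n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{depth}]
Condition on a value of $\GG$ with $N>0$, and fix $v$ outside the core. Reveal the vertices of $p_1,\dots,p_q$ in turn. The pivot of every core vertex is lower than every $p_j$. So by Lemma~\ref{expose}, whatever has been revealed earlier, $p_j$ falls in $R_{j-1}$ with probability at most $|R_{j-1}|/N$. If it does, at most $i_j\le s$ vertices are added.

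Put $\ell=\lceil\log n\rceil$ and $X_j=|R_j|+\ell s$. Then $\ell i_j\le X_{j-1}$, and so $(1+i_j/X_{j-1})^\ell\le1+2\ell i_j/X_{j-1}$. Given all that was revealed before $p_j$, the expectation of $X_j^\ell$ is therefore at most
\[
X_{j-1}^\ell\Bigl(1+\frac{X_{j-1}}N\cdot\frac{2\ell i_j}{X_{j-1}}\Bigr)\le X_{j-1}^\ell\,e^{2\ell i_j/N}.
\]
As $X_0\le(\ell+1)s$, we obtain $\ex(X_q^\ell\mid\GG)\le((\ell+1)sM)^\ell$. By Markov's inequality, $X_q>e^2(\ell+1)sM$ with probability at most $e^{-2\ell}\le n^{-2}$. A union bound over $v$ and Lemma~\ref{cert} show that a.a.s.\ every depth is at most $e^2(\ell+1)sM$. By Theorem~\ref{main}(a) and Lemma~\ref{sum}, this is a.a.s.\ at most $\xi^{-\kappa}\log^2n$ for a constant $\kappa=\kappa(r,k)$.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec:key}

We first locate the line, and then count the points below it.

\smallskip\noindent{\bf The line.} Suppose that $j$ points remain when a partner is about to be removed. By Observation~\ref{obs}(a), the height of the line is then multiplied by the maximum of $j$ independent uniform variables on $[0,1]$, independently of the past. This maximum is distributed as $e^{-E_j/j}$, with $E_j$ exponential of mean $1$. Hence
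\[
\log(\la/x_t)=\sum_{r(m-t)<j<rm,\ r\nmid j}E_j/j,
\]
with the $E_j$ independent. For $t\le t^*$, every $j$ here is $\Theta(n)$. So the sum has variance $O(1/n)$ and mean
\[
\frac{r-1}r\log\frac m{m-t}+O(1/n)=\log(\la/\mu_t)+O(1/n).
\]
By Kolmogorov's maximal inequality, with probability $1-O(1/\log^2n)$,
\begin{equation}\label{line}
x_t=\mu_t+O(\eps)\qquad\text{for all integers }0\le t\le t^*.
\end{equation}

\noindent{\bf The points.} For $j\in\{k,k+1\}$ and $x\in[0,\la]$, let $A_j(x)$ count the points below $x$ whose vertex has at least $j$ points below $x$. This refers to the original points and does not depend on the process. The total variation distance between $\Bin(d,p)$ and $\Po(dp)$ is at most $dp^2$~\cite{lecam}, and $rm=\la n$. So
\[
\ex A_j(x)=rm\cdot\frac x\la\cdot\pr\Bigl(\Bin\bigl(rm-1,\tfrac{x}{\la n}\bigr)\ge j-1\Bigr)=nxf_{j-1}(x)+O(1).
\]
The variable $A_j(x)$ is a function of $rm$ independent (vertex, height) pairs, and changing one pair changes it by at most $j$. The bounded differences inequality~\cite{mcd} gives
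\[
\pr\bigl(|A_j(x)-\ex A_j(x)|\ge\eps n\bigr)\le2\exp\Bigl(-\frac{2\eps^2n^2}{j^2rm}\Bigr)=e^{-\Omega(\log^2n)}.
\]
Take a union bound over the multiples $x$ of $\la/n$. Since $A_j$ is non-decreasing and $xf_{j-1}(x)$ is Lipschitz, a.a.s.
\begin{equation}\label{points}
A_j(x)=nxf_{j-1}(x)+O(\eps n)\qquad\text{for all }x\in[0,\la]\text{ and }j\in\{k,k+1\}.
\end{equation}

By Observation~\ref{obs}(b), $D_t=A_k(x_t)$ and $K_t=A_k(x_t)-A_{k+1}(x_t)$ for $t\le\tau$. The lemma follows from~\eqref{line} and~\eqref{points}.\qed

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{calc}]
For $0\le t\le t^*$ we have $d\mu_t/dt=-\Theta(1/n)$, so $\mu_t-\mu^*=\Theta(u_t)$. Also $\mu_t$ lies in a fixed compact subset of $(0,\infty)$, on which $h=\Theta(1)$ and $\theta'=-\Theta(1)$. As $\theta(\mu^*)=1$, this proves (a).

By (a) and~\eqref{theta}, $h'(\mu_t)=\Theta(u_t)$. Hence $dz_t/dt=-\Theta(u_t/n)$, while $d(u_t^2)/dt=-2u_t/n$. Integrating proves (b).

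By the definitions of $\mu_t$ and $h$,
\[
r(m-t)-n\mu_tf_{k-1}(\mu_t)=n\mu_t^{r/(r-1)}\Bigl(\la^{-1/(r-1)}-h(\mu_t)^{-1/(r-1)}\Bigr).
\]
The mean value theorem shows that the last factor is $\Theta(1)(h(\mu_t)-\la)$, which proves (c).
\end{proof}

\end{document}
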